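\documentclass[oneside,openany]{amsbook}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{section}{chapter}
\numberwithin{equation}{chapter}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\fix}{fix}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\tO}{\tilde{O}}

\begin{document}
\frontmatter
\title{Closed Forms, Stability, and the Enumeration of $k$-trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The cycle index of the species of $k$-trees, previously known through a recursive system, is evaluated in closed form.
Unlabeled $k$-trees with $n$ hedra are then counted with relative error $O(1/n)$ uniformly over all $k$, where earlier asymptotics required $k$ to be fixed.
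This determines the growth of the stable $k$-tree numbers and locates a threshold at $k\sim n/\log n$.
\end{abstract}
\maketitle

\chapter*{Preface}

The enumeration of unlabeled $k$-trees was long obstructed by the symmetries of their cliques.
Gainer \cite{thesis} overcame this with the theory of $\Gamma$-species and obtained, for each $k$, a recursive system for the cycle index.
He observed that the number $K_{n,k}$ of unlabeled $k$-trees on $n+k$ vertices settles to a value $K_{n,\infty}$ as $k$ grows, and he left open the direct determination of these stable values.
Gainer-Dewar and Gessel \cite{gg} later simplified the recursion, and Drmota and Jin \cite{dj} found an asymptotic formula $K_{n,k}\sim D_{n,k}$ for each fixed $k$.

We will solve the recursion, and we will remove the restriction on $k$ from the asymptotics.
The second step changes the answer: $K_{n,k}\sim D_{n,k}$ turns out to hold exactly when $ke^{-n/k}\to0$.
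At the other extreme we find
\[
K_{n,\infty}\sim\frac{n^{n-2}}{n!}\,B_{n-2}\Bigl(\frac{n}{\log n}\Bigr)^{1/(2e^2)},
\]
where $B_n$ is the $n$th Bell number.

The reader will need the elements of species theory \cite{bll} and of singularity analysis \cite{fs}.
Results taken from the literature are stated where they are used.

Chapter~\ref{c:index} gives a product formula for the number of colored $k$-trees with a prescribed symmetry.
From it we read off the cycle index (Theorem~\ref{thm:index}) and an explicit finite sum for every $K_{n,k}$, stable or not (Corollary~\ref{cor:exact}).
Chapter~\ref{c:growth} proves our main result, an asymptotic formula valid for all $k$ at once (Theorem~\ref{thm:uniform}).
Chapter~\ref{c:stable} applies it to the stable numbers and to the threshold.
An appendix compares the formula with exact data.

\mainmatter

\chapter{The cycle index of $k$-trees}\label{c:index}

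\section{Introduction}

\begin{definition}
Let $k\ge1$.
A \emph{$k$-tree} is a graph built from a complete graph on $k$ vertices by repeatedly choosing a $k$-clique and joining a new vertex to all of its members.
Following \cite{thesis}, we call its $(k+1)$-cliques \emph{hedra} and its $k$-cliques \emph{fronts}.
We write $\mathfrak a_k$ for the two-sort species of $k$-trees with $X$-labels on hedra and $Y$-labels on fronts, and $K_{n,k}$ for the number of unlabeled $k$-trees with $n$ hedra.
\end{definition}

Unlabeled trees were counted by Otter \cite{otter} and unlabeled $2$-trees by Harary and Palmer \cite{hp}; the species of $2$-trees is treated in \cite{fgll}.
For general $k$, the cycle index of $\mathfrak a_k$ is characterized recursively in \cite[\S3.5]{thesis} and \cite{gd}.
The simpler system of \cite[Theorem~7]{gg} still has unknown series for every partition of $k$.
A subtraction-free decomposition appears in \cite{js}, and the enumeration is extended to chordal graphs of bounded tree-width in \cite{cr}.
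We know of no earlier closed form for general $k$.

Our model is Labelle's product formula for the cycle index of ordinary rooted trees \cite{labelle} (see also \cite{wagner}).
We combine his approach through Lagrange inversion with the colorings of \cite{gg}.

\section{$\Gamma$-species and coding trees}

For a permutation $\pi$, let $\pi_i$ be its number of $i$-cycles, and put $z_\pi=\prod_i i^{\pi_i}\pi_i!$ and $p_\pi=\prod_i p_i^{\pi_i}$.
We use the same notation for partitions, regarded as cycle types.
Note that $\fix(\pi^i)=\sum_{r\mid i}r\pi_r$.

A \emph{$\Gamma$-species} is a species $G$ on which a finite group $\Gamma$ acts compatibly with relabeling.
For $\gamma\in\Gamma$, the \emph{$\gamma$ term} of its cycle index is
\[
Z_G(\gamma)=\sum_{n\ge0}\frac1{n!}\sum_{\pi\in\Sym_n}\fix(\gamma\cdot G[\pi])\,p_\pi .
\]
We use the following rules from \cite[\S1.5]{thesis}; the second is a case of Henderson's composition theorem \cite[Theorem~3.1]{hend}.
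\begin{enumerate}
\item The $\gamma$ term respects sums and products.
\item If $\cE$ is the species of sets and $G[\varnothing]=\varnothing$, then
\[
Z_{\cE(G)}(\gamma)=\exp\Bigl(\sum_{m\ge1}\frac{p_m\circ Z_G(\gamma^m)}{m}\Bigr),
\]
where $p_m\circ{}$ replaces each $p_i$ by $p_{im}$.
\item The cycle index of $G/\Gamma$ is the average of $Z_G(\gamma)$ over $\Gamma$. This also holds with several sorts.
\item Setting $p_i=x^i$ in $Z_G(\gamma)$ gives the generating function of the unlabeled structures fixed by $\gamma$.
\end{enumerate}

\begin{definition}[\cite{gg}]
A \emph{coding tree} is a tree in which each edge joins a black vertex to a white one, each white vertex carries a color from $\{1,\dots,k+1\}$, and each black vertex has exactly one neighbor of each color.
Let $\cT$ be the species of coding trees labeled at their black vertices, with $\Sym_{k+1}$ acting on the colors.
\end{definition}

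A $k$-tree has a proper vertex coloring in $k+1$ colors, unique up to permuting the colors.
Give each front the color missing from its vertices.
The incidence graph of hedra (black) and fronts (white) is then a coding tree.
By \cite[\S3]{gg}, this is a bijection from colored $k$-trees to coding trees which commutes with relabeling and recoloring.
Thus $k$-trees are the $\Sym_{k+1}$-orbits of coding trees.

Let $\cT^X$, $\cT^Y$, and $\cT^{XY}$ be the species of coding trees rooted at a black vertex, a white vertex, and an edge.
The dissymmetry theorem \cite[Lemma~5]{gg} is the isomorphism of $\Sym_{k+1}$-species
\begin{equation}\label{eq:dissym}
\cT+\cT^{XY}=\cT^X+\cT^Y.
\end{equation}

\section{Functional decomposition}

Let $\cP^c$ be the species of coding trees rooted at a white vertex of color $c$ and degree one.
Decomposing at the root gives
\begin{equation}\label{eq:planted}
\cP^c=X\cdot\cE\Bigl(\sum_{c'\ne c}\cP^{c'}\Bigr),
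\end{equation}
which is equivariant for the stabilizer of $c$, and
\begin{equation}\label{eq:rooted}
\cT^X=X\cdot\cE\Bigl(\sum_c\cP^c\Bigr),\qquad
\cT^Y=\sum_c\cE(\cP^c),\qquad
\cT^{XY}=\sum_c\cP^c\cdot\cE(\cP^c),
\end{equation}
which are equivariant for all of $\Sym_{k+1}$.

For $\sigma\in\Sym_{k+1}$ we write throughout
\[
\chi_i=\fix(\sigma^i)-1.
\]
Give $p_i$ degree $i$.
By induction on degree, the system
\begin{equation}\label{eq:system}
b_i=p_i\exp\Bigl(\sum_{m\ge1}\frac{\chi_{im}b_{im}}{m}\Bigr)\qquad(i\ge1)
\end{equation}
has a unique solution in power series without constant term, and $b_i$ involves only $p_i,p_{2i},\dots$.

\begin{lemma}\label{lem:term}
For every $\sigma\in\Sym_{k+1}$,
\[
Z_{\cT}(\sigma)=(1+\chi_1-\chi_1b_1)\exp\Bigl(\sum_{m\ge1}\frac{b_m}{m}\Bigr).
\]
\end{lemma}

\begin{proof}
If $\gamma$ fixes a color $c$, let $R(\gamma)=Z_{\cP^c}(\gamma)$.
This does not depend on $c$, since the transposition of two fixed colors commutes with $\gamma$.
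In a sum indexed by colors, only summands belonging to fixed colors can contain fixed structures.
So, when $\chi_i\ge0$, \eqref{eq:planted} gives
\[
R(\sigma^i)=p_1\exp\Bigl(\sum_{m\ge1}\frac{\chi_{im}}{m}\,p_m\circ R(\sigma^{im})\Bigr).
\]
The equations of \eqref{eq:system} indexed by multiples of $i$ form a closed system.
By uniqueness, $b_i=p_i\circ R(\sigma^i)$ whenever $\chi_i\ge0$.

Put $C=\exp(\sum_m b_m/m)$.
The $\sigma$ terms of the three species in \eqref{eq:rooted} are then
\[
p_1\exp\Bigl(\sum_{m\ge1}\frac{(\chi_m+1)b_m}{m}\Bigr)=b_1C,\qquad(\chi_1+1)C,\qquad(\chi_1+1)b_1C.
\]
These remain correct when $\sigma$ fixes no color: in the first exponent every $b_m$ with $\chi_m=-1$ has coefficient zero, and the other two terms vanish.
Now apply \eqref{eq:dissym}.
\end{proof}

\section{Automorphisms and the closed form}

The system \eqref{eq:system} is triangular, so we can invert it one variable at a time.

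\begin{theorem}\label{thm:product}
Let $\sigma\in\Sym_{k+1}$ and $\pi\in\Sym_n$, and put $M_i=1+\chi_i\fix(\pi^i)$.
The number of coding trees on $n$ black vertices fixed by the pair $(\sigma,\pi)$ is
\begin{equation}\label{eq:product}
F(\sigma,\pi)=\sigma_1M_1^{\pi_1-2}\prod_{\substack{i\ge2\\ \pi_i>0}}M_i^{\pi_i-1}\,(M_i-i\pi_i\chi_i).
\end{equation}
Here $0^0=1$, and when $\pi_1=1$ (so that $M_1=\sigma_1$) the factor $\sigma_1M_1^{-1}$ is read as $1$.
\end{theorem}

\begin{proof}
If $b=qe^{\chi b}$, Lagrange inversion gives
\begin{equation}\label{eq:abel}
e^{ab}=1+\sum_{m\ge1}a(a+m\chi)^{m-1}\frac{q^m}{m!}.
\end{equation}
Applying this to $e^b$ and to $be^b=qe^{(1+\chi)b}$, we get
\begin{equation}\label{eq:cayley}
(1+\chi-\chi b)e^b=\sum_{m\ge0}(1+\chi)(1+m\chi)^{m-2}\frac{q^m}{m!},
\end{equation}
where the coefficient for $m=1$ is $1$.

Write \eqref{eq:system} as $b_i=q_ie^{\chi_ib_i}$, where
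\[
q_i=p_i\exp\Bigl(\sum_{l>i,\ i\mid l}\frac{i\chi_lb_l}{l}\Bigr).
\]
No $b_l$ with $l>i$ involves $p_i$.
We extract the coefficients of $p_1^{\pi_1},p_2^{\pi_2},\dots$ in turn from Lemma~\ref{lem:term}.

We claim that extracting $p_1^{\pi_1}\cdots p_{i-1}^{\pi_{i-1}}$ leaves the factors of \eqref{eq:product} with index below $i$, multiplied by
\begin{equation}\label{eq:rest}
\exp\Bigl(\sum_{l\ge i}\frac{b_l}{l}\Bigl(1+\chi_l\sum_{r\mid l,\ r<i}r\pi_r\Bigr)\Bigr).
\end{equation}
For $i=2$ this follows from \eqref{eq:cayley}.
In \eqref{eq:rest}, the coefficient of $b_i$ in the exponent is $a=(M_i-i\pi_i\chi_i)/i$, and $a+\pi_i\chi_i=M_i/i$.
So \eqref{eq:abel} produces the factor of index $i$, and the exponential part of $q_i^{\pi_i}$ turns what remains into \eqref{eq:rest} for $i+1$.
Each factor of index $i\ge1$ arrives with the denominator $i^{\pi_i}\pi_i!$, which we have suppressed.
Hence the coefficient of $p_\pi$ in $Z_{\cT}(\sigma)$ is $F(\sigma,\pi)/z_\pi$.
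\end{proof}

To restore the labels on fronts, we need to know how a symmetry permutes them.
A coding tree fixed by $(\sigma,\pi)$ has a unique automorphism which acts as $\pi$ on black vertices and as $\sigma$ on colors.

\begin{lemma}\label{lem:fronts}
The cycle type $\tau$ of this automorphism on the white vertices depends only on $(\sigma,\pi)$.
It is determined by $\sum_{r\mid i}r\tau_r=M_i$ for all $i\ge1$.
\end{lemma}

\begin{proof}
An edge is specified by a black vertex and a color.
The $i$th power of the automorphism therefore fixes $\fix(\pi^i)$ black vertices and $(\chi_i+1)\fix(\pi^i)$ edges.
It cannot reverse an edge, so its fixed vertices and edges form a nonempty tree.
That tree has one more vertex than it has edges, and so it has $M_i$ white vertices.
\end{proof}

Denote this cycle type by $\tau(\sigma,\pi)$.
For each tree fixed by $(\sigma,\pi)$ and each of the $(kn+1)!$ labelings of its white vertices, exactly one permutation of the white labels completes $(\sigma,\pi)$ to a symmetry, and it has type $\tau(\sigma,\pi)$.
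The factor $(kn+1)!$ cancels the normalization of the second sort.
Averaging over $\sigma$, we obtain:

\begin{theorem}[Closed form for the cycle index]\label{thm:index}
For every $k\ge1$,
\[
Z_{\mathfrak a_k}=\sum_{n\ge0}\ \sum_{\lambda\vdash k+1}\ \sum_{\pi\vdash n}
\frac{F(\lambda,\pi)}{z_\lambda z_\pi}\;p_\pi[x]\;p_{\tau(\lambda,\pi)}[y],
\]
where $F$ is the product \eqref{eq:product} and terms with $F(\lambda,\pi)=0$ are omitted.
\end{theorem}

By \cite[Proposition~3]{gg}, $K_{n,k}$ takes the same value $K_{n,\infty}$ for all $k\ge n-2$.
The next formula therefore supplies the direct computation of the stable numbers left open in \cite[\S B.2]{thesis}.

\begin{corollary}\label{cor:exact}
We have
\[
K_{n,k}=\sum_{\lambda\vdash k+1}\sum_{\pi\vdash n}\frac{F(\lambda,\pi)}{z_\lambda z_\pi},
\qquad
K_{n,\infty}=\sum_{\lambda\vdash n-1}\sum_{\pi\vdash n}\frac{F(\lambda,\pi)}{z_\lambda z_\pi}\quad(n\ge3).
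\]
\end{corollary}

\section{Special cases}

When both permutations are trivial, \eqref{eq:product} gives the Cayley-type count $(k+1)(kn+1)^{n-2}$.
For $k=2$ and $n=5$, the values of $F$ are as follows.
\[
\begin{array}{c|rrrrrrr|c}
\pi&1^5&1^32&1\,2^2&1^23&2\,3&1\,4&5&\sum_\pi F/z_\pi\\
z_\pi&120&12&8&6&6&4&5&\\\hline
\lambda=1^3&3993&147&33&15&3&3&3&54\\
\lambda=1\,2&1&7&33&1&1&3&1&6\\
\lambda=3&0&0&0&0&0&0&0&0
\end{array}
\]
Thus $K_{5,2}=54/6+6/2=12$, the known value.

\chapter{The growth of $k$-trees}\label{c:growth}

\section{Introduction}

We first fix notation for the constants of the fixed-$k$ theory.

\begin{definition}\label{def:constants}
For $j\ge0$, define power series by
\[
A_j(x)=x\exp\Bigl(j\sum_{m\ge1}\frac{A_j(x^m)}{m}\Bigr),\qquad
g_j(x)=\sum_{m\ge2}\frac{A_j(x^m)}{m},\qquad h_j=jg_j.
\]
For $j\ge1$, let $\rho_j$ be the positive root of $ej\,xe^{h_j(x)}=1$, which exists by Lemma~\ref{lem:basic} below.
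Put
\[
\eta_j=h_j(\rho_j),\qquad
a_j=e^{1/j+g_j(\rho_j)}\bigl(1+\rho_jh_j'(\rho_j)\bigr)^{3/2},\qquad
D_{n,j}=\frac{a_j\,\rho_j^{-n}}{\sqrt{2\pi}\,j^2\,j!\,n^{5/2}}.
\]
\end{definition}

In this notation, Drmota and Jin \cite{dj} proved that $K_{n,k}\sim D_{n,k}$ for fixed $k$, and Jin and Stufler \cite{js} recovered the result by cycle pointing.
For fixed $k$, only the identity matters in the average over $\Sym_{k+1}$.
When $k$ grows, the other permutations can outweigh it, and we must estimate them too.
Our local analysis follows the classical method of P\'olya and Otter, as does that of \cite{dj}, but we make it uniform in both $k$ and the permutation.

From here on $n$ is sufficiently large, and \emph{all implied constants are absolute}.
The symbol $\tO$ also hides a fixed power of $\log n$, and $\preceq$ denotes coefficientwise inequality.

We use the following properties of the tree function $T(x)=\sum_{m\ge1}m^{m-1}x^m/m!$, which solves $T=xe^T$; see \cite{lambert}.
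Its series converges at $1/e$, with $T(1/e)=1$.
It continues analytically to $\mathbb C\setminus[1/e,\infty)$ and is bounded on bounded subsets of that domain.
Near $w=1$ it has the convergent expansion
\begin{equation}\label{eq:T}
T(w/e)=1-\sqrt2\,s+\tfrac23s^2+\cdots,\qquad s=\sqrt{1-w}.
\end{equation}

\section{Coding trees with a prescribed symmetry}

Let $W_\sigma(x)=\sum_nw_n(\sigma)x^n$ count the unlabeled coding trees fixed by $\sigma\in\Sym_{k+1}$, so that
\begin{equation}\label{eq:burnside}
K_{n,k}=\frac1{(k+1)!}\sum_{\sigma\in\Sym_{k+1}}w_n(\sigma).
\end{equation}
Let $A_\sigma(x)$ be the result of setting $p_i=x^i$ in $b_1$.
The same substitution turns $b_m$ into $A_{\sigma^m}(x^m)$.
Put
\[
j=\chi_1,\qquad
g_\sigma(x)=\sum_{m\ge2}\frac{A_{\sigma^m}(x^m)}{m},\qquad
h_\sigma(x)=\sum_{m\ge2}\frac{\chi_mA_{\sigma^m}(x^m)}{m}.
\]
Then \eqref{eq:system} and Lemma~\ref{lem:term} become
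\begin{equation}\label{eq:AW}
A_\sigma=xe^{jA_\sigma+h_\sigma},\qquad W_\sigma=(j+1-jA_\sigma)\,e^{A_\sigma+g_\sigma}.
\end{equation}
In particular, $jA_\sigma=T(jxe^{h_\sigma})$.

The coefficients of $A_\sigma$ are polynomials in the $\chi_m$ with nonnegative coefficients.
If $j\ge0$, then $j\le\chi_m\le k$ for all $m$, and hence
\begin{equation}\label{eq:sandwich}
A_j\preceq A_{\sigma^m}\preceq A_k,\qquad g_j\preceq g_\sigma\preceq g_k,\qquad h_j\preceq h_\sigma\preceq h_k.
\end{equation}

\begin{lemma}\label{lem:basic}
Put $\alpha=1/(2e^2)$.
\begin{enumerate}
\item[(a)] For $0\le x\le1/(4k)$ we have $A_k(x)\le2x$. In the same range, $A_\sigma(x)=x+\chi_1x^2+O(k^2x^3)$ if $\sigma$ fixes a color.
\item[(b)] For $0\le x\le1/(2\sqrt k)$ we have $g_k(x)\le2x^2$.
\item[(c)] For $j\ge1$ we have $ej\le\rho_j^{-1}=ej\,e^{\eta_j}\le e(j+1)$, and
\[
\eta_j=\alpha/j+O(j^{-2}),\qquad 1\le a_j=1+O(1/j).
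\]
\end{enumerate}
\end{lemma}

\begin{proof}
Starting from $0$, the iterates of the equation defining $A_k$ increase coefficientwise to $A_k$.
If one iterate is at most $2x$ on $[0,1/(4k)]$, the exponent in the next is at most $2kx/(1-x)\le2/3<\log2$.
This proves the first claim of (a).
By \eqref{eq:sandwich}, the terms of $A_\sigma(x)$ of degree at least three sum to at most $(4kx)^3A_k(1/(4k))\le32k^2x^3$, which proves the second.

For (b), part (a) gives $g_k(x)\le\sum_{m\ge2}2x^m/m\le x^2/(1-x)\le2x^2$.

By (b), $ejxe^{h_j(x)}$ is finite and increasing on $[0,1/(ej)]$, so $\rho_j$ exists in that interval.
Also $0\le\eta_j\le2/(e^2j)$, so $je^{\eta_j}\le j+1$.
By (a), $h_j(\rho_j)=j\rho_j^2/2+O(j^{-2})$, which gives the estimate of $\eta_j$.
Finally, $i^2(2/e)^i$ is bounded, so any series $f$ with nonnegative coefficients satisfies
\begin{equation}\label{eq:deriv}
\Bigl(x\frac{d}{dx}\Bigr)^rf(x)=O\bigl(f(1/(2j))\bigr)\qquad(r=1,2;\ \ 0\le x\le1/(ej)).
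\end{equation}
Since $h_j(1/(2j))\le1/(2j)$, the estimate of $a_j$ follows.
\end{proof}

The expansion of $\rho_j$ contained in (c) is already recorded in \cite{js}, where it is credited to \cite{dj}.
We next give an upper bound which applies to every permutation.

\begin{lemma}\label{lem:upper}
Let $\sigma\in\Sym_{k+1}$.
If $0<x\le1/(2\sqrt k)$ and $\chi_1xe^{h_k(x)}\le1/e$, then $w_n(\sigma)=O(kx^{-n})$.
In particular,
\begin{equation}\label{eq:crude}
w_n(\sigma)=O\bigl(k\,e^n(\sigma_1+\sqrt k)^n\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Since $W_\sigma$ has nonnegative coefficients, it suffices to show that $W_\sigma(x)=O(k)$.
If $j=\chi_1\ge0$, the hypothesis and \eqref{eq:sandwich} give $jA_\sigma(x)\le T(1/e)=1$.
Then $A_\sigma(x)\le xe^{1+h_k(x)}=O(1)$, and $W_\sigma(x)\le(j+1)e^{A_\sigma(x)+g_k(x)}=O(k)$.
If $j=-1$, then
\[
W_\sigma(x)=x\exp\Bigl(\sum_{m\ge2}\frac{(\chi_m+1)A_{\sigma^m}(x^m)}{m}\Bigr)\le xe^{(k+1)g_k(x)}=O(1),
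\]
because only powers $\sigma^m$ which fix a color contribute.

For \eqref{eq:crude}, take $x=1/(eJ)$ with $J=\sigma_1+\sqrt k$, and put $t=\sqrt k/J\le1$.
Then $h_k(x)\le2t^2/e^2\le t$, so $\chi_1xe^{h_k(x)}\le(1-t)e^t/e\le1/e$.
\end{proof}

If $\sigma$ fixes enough colors, we can be precise.
Suppose that $j=\chi_1\ge\sqrt k$, as is the case for the identity whatever $k$ may be.
By Lemma~\ref{lem:basic}(b) and \eqref{eq:sandwich},
\begin{equation}\label{eq:small}
h_\sigma(1/(2j))\le\tfrac12,\qquad g_\sigma(1/(2j))\le1/(2j^2).
\end{equation}
Since $i(2.2/e)^i\le1/(e\log(e/2.2))<2$ for all $i$, it follows that
\begin{equation}\label{eq:slope}
xh_\sigma'(x)<1\qquad\text{for }0\le x\le1.1/(ej).
\end{equation}
Let $\rho_\sigma\le1/(ej)$ be the positive root of $ej\,xe^{h_\sigma(x)}=1$, and put
\[
a_\sigma=e^{1/j+g_\sigma(\rho_\sigma)}\bigl(1+\rho_\sigma h_\sigma'(\rho_\sigma)\bigr)^{3/2}\ge1.
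\]

\begin{proposition}\label{prop:transfer}
Uniformly over $k\ge1$ and over $\sigma\in\Sym_{k+1}$ with $j=\chi_1\ge\sqrt k$,
\[
w_n(\sigma)=\frac{j+1}{j^2}\cdot\frac{a_\sigma\rho_\sigma^{-n}}{\sqrt{2\pi}\,n^{5/2}}\,\bigl(1+O(1/n)\bigr).
\]
\end{proposition}

\begin{proof}
Write $\rho=\rho_\sigma$ and put
\[
\phi(v)=ej\rho v\,e^{h_\sigma(\rho v)},\qquad
\Psi(y)=\int_0^y(1-r)e^{r/j}\,dr.
\]
We have $(j+1-y)e^{y/j}=j+1+\Psi(y)/j$.
So \eqref{eq:AW} gives
\[
W_\sigma(\rho v)=(j+1)e^{g_\sigma(\rho v)}+\frac{Q(v)}{j},\qquad
Q(v)=e^{g_\sigma(\rho v)}\,\Psi\bigl(T(\phi(v)/e)\bigr).
\]
By \eqref{eq:small}, $\phi(v)$ and $g_\sigma(\rho v)$ are analytic and uniformly bounded for $|v|<e/2$.
The same bounds show that the coefficient of $v^n$ in the first summand is $O(j^{-1}(2/e)^n)$, which may be ignored.

Let $\Omega$ be the disc $|v|<1.1$ with the segment $[1,1.1)$ removed.
Take $v=re^{\mathrm i\theta}\in\Omega$ with $r>0$ and $0<|\theta|\le\pi$.
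By \eqref{eq:slope} and the inequality $|\sin m\theta|\le m|\theta|$, we have $|\operatorname{Im}h_\sigma(\rho v)|<|\theta|$.
So the argument $\theta+\operatorname{Im}h_\sigma(\rho v)$ of $\phi(v)$ is not a multiple of $2\pi$.
For $0\le v<1$ we have $0\le\phi(v)<1$.
Hence $\phi(\Omega)$ avoids $[1,\infty)$, and $Q$ is analytic and uniformly bounded on $\Omega$.

Now $\phi(1)=1$, and $\beta=\phi'(1)=1+\rho h_\sigma'(\rho)$ lies in $[1,2]$.
Put $t=\sqrt{1-v}$.
By Cauchy's estimates, $s=\sqrt{1-\phi(v)}$ is an odd analytic function of $t$ on a disc of absolute radius, and $s=\sqrt\beta\,t+O(t^3)$.
We also have
\[
\Psi(1-\delta)=\Psi(1)-e^{1/j}\Bigl(\frac{\delta^2}{2}-\frac{\delta^3}{3j}\Bigr)+O(\delta^4).
\]
Combining this with \eqref{eq:T} gives
\[
\Psi\bigl(T(\phi(v)/e)\bigr)=\Psi(1)-e^{1/j}s^2+\frac{2\sqrt2}{3}\Bigl(1+\frac1j\Bigr)e^{1/j}s^3+O(s^4).
\]
The factor $e^{g_\sigma(\rho v)}$ is even in $t$.
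Thus $Q$ is a uniformly bounded analytic function of $t$ on a disc of absolute radius, and
\[
Q(v)=c_0+c_2t^2+c_3t^3+c_4t^4+O(|t|^5),\qquad
c_3=\frac{2\sqrt2}{3}\Bigl(1+\frac1j\Bigr)a_\sigma,
\]
with every $c_i=O(1)$.
Since $Q$ is bounded, the error estimate holds throughout $\Omega$.

The transfer theorem \cite[Theorem~VI.3]{fs} says that a function analytic on $\Omega$ and bounded there by $C|1-v|^{5/2}$ has $n$th coefficient $O(Cn^{-7/2})$.
The implied constant is absolute, since the proof estimates a Cauchy integral along a contour depending only on $\Omega$ and $n$.
The even powers of $t$ are polynomials in $v$, and $[v^n]t^3=\frac{3}{4\sqrt\pi}n^{-5/2}(1+O(1/n))$.
The result follows.
\end{proof}

\section{Passing to the quotient}

\subsection{Small $k$}

In this range the identity still dominates \eqref{eq:burnside}.

\begin{lemma}\label{lem:smallk}
If $1\le k\le n/\log^2n$, then
\[
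K_{n,k}=(1+O(1/n))D_{n,k}\qquad\text{and}\qquad\sum_{1\le j<k}D_{n,j}=O(n^{-2})D_{n,k}.
\]
\end{lemma}

\begin{proof}
For $1\le i\le k+1$ put $x_i=\rho_ke^{i/(25k)}$, so that $x_i<1.1/(ek)<1/(2\sqrt k)$.
Applying \eqref{eq:slope} to the identity gives $h_k(x_i)-h_k(\rho_k)\le i/(25k)$.
Hence $x_ie^{h_k(x_i)}\le e^{i/k}/(ek)$.
Since $(1-i/k)e^{i/k}\le1$, we obtain
\begin{equation}\label{eq:xi}
(k-i)\,x_ie^{h_k(x_i)}\le1/e.
\end{equation}
Let $\varepsilon=(k+1)e^{-n/(25k)}\le ne^{-(\log n)^2/25}$, which decays faster than any power of $n$.

At most $(k+1)^i$ permutations move exactly $i$ colors, and each has $\chi_1=k-i$.
By Lemma~\ref{lem:upper} and \eqref{eq:xi}, they contribute $O(k\varepsilon^i\rho_k^{-n})$ to $\sum_\sigma w_n(\sigma)$.
By Proposition~\ref{prop:transfer}, the identity contributes $(k+1)!\,D_{n,k}(1+O(1/n))$, which has order $k^{-1}n^{-5/2}\rho_k^{-n}$.
This proves the first claim.

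For $i<k$, we have $h_{k-i}\preceq h_k$, so \eqref{eq:xi} also gives $\rho_{k-i}\ge x_i$.
Thus $D_{n,k-i}/D_{n,k}=O(k^2\varepsilon^i)$, which proves the second.
\end{proof}

\subsection{Large $k$}

Let
\[
d_i=\sum_{l=0}^i\frac{(-1)^l}{l!}
\]
be the proportion of derangements in $\Sym_i$, with $d_i=0$ for $i<0$.
Thus $d_0=1$, $d_1=0$, and $d_i\ge1/3$ for $i\ge2$.
Define $\nu>1$ by
\[
\nu\log\nu=n,
\]
so that $\nu\sim n/\log n$.
For real $y>0$ put $u(y)=y^{n-2}/y!$, where $y!$ is given by the gamma function, and let
\begin{equation}\label{eq:P}
P_{n,k}=\sum_{j=1}^kd_{k-j}\,u(j).
\end{equation}
The weights $u(j)$ enter through the identity
\begin{equation}\label{eq:Du}
D_{n,j}=\frac{e^n}{\sqrt{2\pi}\,n^{5/2}}\;a_je^{n\eta_j}\,u(j).
\end{equation}
The function $\log u$ is concave.
For $y\ge1$, the standard estimates for the digamma function give
\begin{equation}\label{eq:logu}
(\log u)'(y)=\frac ny-\log y+O(1/y),\qquad(\log u)''(y)=-\frac n{y^2}+O(1/y).
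\end{equation}

For $k>n/\log^2n$, set
\[
\mu=\min(k,\nu),\qquad I=\{\,j\in\mathbb Z:\ j\le k,\ |j/\mu-1|\le n^{-1/5}\,\}.
\]
The next lemma will confine all of our sums to the window $I$.

\begin{lemma}\label{lem:window}
If $k>n/\log^2n$, then
\[
\sum_{0\le j\le k,\ j\notin I}\frac{(j+2\sqrt n)^n}{j!}\le e^{-\sqrt n}P_{n,k}.
\]
\end{lemma}

\begin{proof}
First, $P_{n,k}\ge u(\mu)/4$.
If $k\le\nu$, this follows from the term $j=k$.
Otherwise take $j=\lfloor\nu\rfloor-1$, for which $d_{k-j}\ge1/3$ and $u(j)\sim u(\nu)$ by \eqref{eq:logu}.

Now let $0\le j\le k$, and put $y=j/\mu$ and $\delta=2\sqrt n/\mu=\tO(n^{-1/2})$.
We have $\mu^{\mu-j}\le e^{n(1-y)}$.
For $y\le1$ this holds because $\mu\log\mu\le n$, while $y>1$ forces $\mu=\nu$ and gives equality.
Using $1/j!\le e^\mu\mu^{-j}$ and Stirling's formula for $\mu!$, we find
\[
\frac{(j+2\sqrt n)^n}{j!\,u(\mu)}=O(\mu^{5/2})\,(y+\delta)^ne^{n(1-y)}
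=O(\mu^{5/2})\,e^{n\delta}\,e^{-n(t-1-\log t)},
\]
where $t=y+\delta$.
If $j\notin I$, then $|t-1|\ge|y-1|/2\ge n^{-1/5}/2$, and so
\[
t-1-\log t\ge\tfrac14\min\bigl(|t-1|,|t-1|^2\bigr)\ge\tfrac1{16}n^{-1/5}|y-1|.
\]
Summing the two geometric tails bounds the sum in the lemma by
\[
O(\mu^{7/2})\exp\bigl(\tO(\sqrt n)-n^{3/5}/16\bigr)\,u(\mu),
\]
which suffices.
\end{proof}

Inside the window, we compare a permutation with the identity on its fixed colors.
To the accuracy we need, only its $2$-cycles make a difference.

\begin{lemma}\label{lem:perturb}
Let $n/\log^2n<k\le n$, let $\sigma\in\Sym_{k+1}$ have $j=\chi_1\in I$, and put $\kappa=1+\sigma_2+\sigma_3$.
Then $j\ge\sqrt k$, and
\[
a_\sigma\rho_\sigma^{-n}=a_j\rho_j^{-n}\bigl(1+\sigma_2\,n\rho_j^2+\tO(e^\kappa n^{-2})\bigr).
\]
\end{lemma}

\begin{proof}
We have $j\ge n/(2\log^2n)\ge\sqrt k$.
Note that $\chi_2=j+2\sigma_2$ and $\chi_3=j+3\sigma_3$.
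The coefficient of $x^2$ in $h_\sigma-h_j$ is $\sigma_2$, so by \eqref{eq:sandwich} the series
\[
\Delta(x)=h_\sigma(x)-h_j(x)-\sigma_2x^2
\]
has nonnegative coefficients.

Take $x=1/(2j)$ and apply Lemma~\ref{lem:basic}(a) to the terms $(\chi_mA_{\sigma^m}(x^m)-jA_j(x^m))/m$ of $h_\sigma-h_j$.
The term $m=2$ is $\sigma_2x^2+O(\sigma_2kx^4+k^3x^6)$.
The term $m=3$ is $\sigma_3x^3+O(k^2x^6)$.
The remaining terms total $O(kx^4)$.
Hence $\Delta(1/(2j))=\tO(\kappa n^{-3})$.

Put $\ell=\log(\rho_j/\rho_\sigma)\ge0$.
The equations defining the two radii give
\[
\ell=h_\sigma(\rho_\sigma)-h_j(\rho_j)
=\sigma_2\rho_\sigma^2+\Delta(\rho_\sigma)-\bigl(h_j(\rho_j)-h_j(\rho_\sigma)\bigr).
\]
The last bracket is nonnegative, so $\ell=\tO(\kappa n^{-2})$.
By \eqref{eq:deriv}, that bracket is $O(\ell/j)$.
Since $\sigma_2\le n$, we also have $\sigma_2(\rho_j^2-\rho_\sigma^2)=O(n\ell/j^2)$.
Therefore
\[
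\ell=\sigma_2\rho_j^2+\tO(\kappa n^{-3}).
\]

Next, $g_\sigma(\rho_\sigma)$ and $g_j(\rho_j)$ are both $O(j^{-2})$.
By \eqref{eq:deriv} again,
\[
\rho_\sigma h_\sigma'(\rho_\sigma)-\rho_jh_j'(\rho_j)
=2\sigma_2\rho_\sigma^2+\rho_\sigma\Delta'(\rho_\sigma)+O(\ell/j)=\tO(\kappa n^{-2}).
\]
So $\log(a_\sigma/a_j)=\tO(\kappa n^{-2})$.

The logarithm of $a_\sigma\rho_\sigma^{-n}/(a_j\rho_j^{-n})$ is thus $L=\sigma_2n\rho_j^2+\tO(\kappa n^{-2})$.
In particular $L=\tO(\kappa/n)$, and so $|L|\le\kappa/2$.
The lemma now follows from $e^L=1+L+O(L^2e^{|L|})$.
\end{proof}

\section{Unlabeled enumeration for all $k$}

\begin{theorem}[Uniform enumeration of $k$-trees]\label{thm:uniform}
As $n\to\infty$, uniformly over all $k\ge1$,
\begin{equation}\label{eq:uniform}
K_{n,k}=\bigl(1+O(1/n)\bigr)\sum_{j=1}^k\Bigl(d_{k-j}+\frac{n\rho_j^2}{2}\,d_{k-j-2}\Bigr)D_{n,j}.
\end{equation}
Here $\rho_j$ and $D_{n,j}$ are as in Definition~\ref{def:constants}, and $d_i$ is the proportion of derangements in $\Sym_i$ (zero for $i<0$).
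\end{theorem}

\begin{proof}
The weight of $D_{n,k}$ in the sum is $1$, and every weight is $O(n)$.
So Lemma~\ref{lem:smallk} settles the case $k\le n/\log^2n$.

Suppose that $k>n/\log^2n$.
By \eqref{eq:Du}, the sum in \eqref{eq:uniform} is at least $e^nP_{n,k}/(\sqrt{2\pi}\,n^{5/2})$.
Any quantity of size $O(ne^{n-\sqrt n}P_{n,k})$ is therefore negligible.
By Lemma~\ref{lem:basic}(c), $D_{n,j}=O(e^n(j+1)^n/j!)$, so Lemma~\ref{lem:window} shows that the terms with $j\notin I$ are negligible.

Assume first that $k\le n$.
The proportion of permutations with exactly $f$ fixed points is at most $1/f!$.
By \eqref{eq:crude} and Lemma~\ref{lem:window}, the permutations with $\chi_1\notin I$ make a negligible contribution to \eqref{eq:burnside}.
(Those with $\chi_1=-1$ are covered by the term $j=0$ of that lemma.)

Now fix $j\in I$ and put $i=k-j$.
A permutation with $\chi_1=j$ consists of a choice of $j+1$ fixed colors and a derangement $\omega$ of the other $i$.
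Summing over these derangements, we have
\[
\frac1{i!}\sum_\omega1=d_i,\qquad
\frac1{i!}\sum_\omega\omega_2=\frac{d_{i-2}}2,\qquad
\frac1{i!}\sum_\omega e^{\omega_2+\omega_3}=O(d_i).
\]
The second identity comes from marking a $2$-cycle.
The third sum is empty if $i=1$.
Otherwise $d_i\ge1/3$, and the sum is at most the corresponding average over all of $\Sym_i$, which is
\[
[z^i]\,\frac{\exp\bigl((e-1)(z^2/2+z^3/3)\bigr)}{1-z}\le e^{5(e-1)/6}.
\]
By Proposition~\ref{prop:transfer} and Lemma~\ref{lem:perturb}, the permutations with $\chi_1=j$ therefore contribute
\[
\frac{1+O(1/n)}{(j+1)!}\cdot\frac{j+1}{j^2}\cdot\frac{a_j\rho_j^{-n}}{\sqrt{2\pi}\,n^{5/2}}
\Bigl(d_i+\frac{n\rho_j^2}{2}d_{i-2}+\tO(d_in^{-2})\Bigr)
\]
to \eqref{eq:burnside}.
This is $1+O(1/n)$ times the $j$th term of \eqref{eq:uniform}.
All terms are nonnegative, so summing over $j\in I$ proves the theorem for $k\le n$.

Finally, let $k\ge n$.
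Then $K_{n,k}=K_{n,n}$, and $I$ is independent of $k$ and contained in $[1,n/2]$.
For $j\in I$, both $d_{k-j}$ and $d_{k-j-2}$ equal $e^{-1}+O(2^{-n/2})$.
So the sum in \eqref{eq:uniform} is $1+O(1/n)$ times its value at $k=n$.
\end{proof}

The term involving $\rho_j^2$ cannot be dropped at this accuracy.
For $k\ge n$ it multiplies the sum by $1+(\alpha+o(1))(\log n)^2/n$.

\chapter{The stabilization of $k$-trees}\label{c:stable}

\section{Introduction}

Gainer-Dewar and Gessel \cite{gg} showed that, for $n\ge4$, the sequence $K_{n,k}$ first reaches its stable value at $k=n-2$.
The stable values form the sequence \cite[A224917]{oeis}, for which we know of no earlier asymptotic formula.
We will see that almost all of the stable value is attained much sooner.

Call a vertex \emph{universal} if it is adjacent to every other vertex.
The following is the coning argument of \cite[\S B.2]{thesis}, in the form we need.

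\begin{lemma}\label{lem:cone}
For $n\ge1$ and $0\le i<k$, exactly $K_{n,k-i}$ unlabeled $k$-trees with $n$ hedra have at least $i$ universal vertices.
In particular, $K_{n,k}$ is nondecreasing in $k$.
\end{lemma}

\begin{proof}
Let $k\ge2$.
Adding a universal vertex to a $(k-1)$-tree gives a $k$-tree with the same number of hedra.
Conversely, a universal vertex of a $k$-tree lies in every hedron, since there is no $(k+2)$-clique.
Deleting it from a construction which starts at one hedron gives a construction of a $(k-1)$-tree.
Any two universal vertices are exchanged by an automorphism, so these operations are inverse on isomorphism classes.
Each changes the number of universal vertices by one, and we iterate.
\end{proof}

\section{Set partitions and the stable numbers}

The Stirling numbers satisfy $S(n-2,i)=\sum_{j=1}^i(-1)^{i-j}u(j)/(i-j)!$.
Summing over $i\le k$ shows that $P_{n,k}$ in \eqref{eq:P} is the number of partitions of an $(n-2)$-set into at most $k$ blocks.

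Put
\[
\xi=ke^{-n/k}.
\]
This increases with $k$ and equals $1$ at $k=\nu$.
For $0\le i<k$,
\begin{equation}\label{eq:ratio}
\frac{u(k-i)}{u(k)}=\Bigl(1-\frac ik\Bigr)^{n-2}k(k-1)\cdots(k-i+1)\le(e^{2/k}\xi)^i.
\end{equation}
If we give up the error term, Theorem~\ref{thm:uniform} collapses to a single product.

\begin{theorem}\label{thm:stirling}
Let $m=\min(k,\lfloor\nu\rfloor)$.
As $n\to\infty$, uniformly over all $k\ge1$,
\[
K_{n,k}\sim\frac{n^{n-2}}{n!}\;a_me^{n\eta_m}\,P_{n,k},\qquad P_{n,k}=\sum_{i\le k}S(n-2,i).
\]
\end{theorem}

\begin{proof}
Note that $n^{n-2}/n!\sim e^n/(\sqrt{2\pi}\,n^{5/2})$.
If $k\le n/\log^2n$, then $m=k$ and $\xi=o(1)$.
So $P_{n,k}\sim u(k)$ by \eqref{eq:ratio}, and the claim follows from Lemma~\ref{lem:smallk} and \eqref{eq:Du}.

Otherwise, Lemma~\ref{lem:window} lets us restrict both \eqref{eq:P} and \eqref{eq:uniform} to $j\in I$.
For such $j$, Lemma~\ref{lem:basic}(c) gives $a_j/a_m=1+o(1)$ and $n(\eta_j-\eta_m)=\tO(n^{-1/5})$.
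Moreover, $n\rho_j^2d_{k-j-2}=\tO(d_{k-j}/n)$.
Now use \eqref{eq:Du}.
\end{proof}

For $k=n$ we have $P_{n,k}=B_{n-2}$, $a_m\to1$, and $n\eta_m=\alpha n/\nu+o(1)=\alpha\log\nu+o(1)$.
This gives:

\begin{corollary}[Growth of the stable $k$-tree numbers]\label{cor:stable}
As $n\to\infty$,
\[
K_{n,\infty}\sim\frac{n^{n-2}}{n!}\,B_{n-2}\Bigl(\frac{n}{\log n}\Bigr)^{1/(2e^2)}.
\]
\end{corollary}

\section{Behavior near the threshold}

\subsection{Approach to the stable value}

The next result rests on the asymptotic normality of the Stirling numbers, which is due to Harper \cite{harper}.
We include the short argument in the normalization we need.

\begin{theorem}\label{thm:gauss}
Let $\Phi$ be the standard normal distribution function.
As $n\to\infty$,
\[
\sup_{k\ge1}\ \Bigl|\frac{K_{n,k}}{K_{n,\infty}}-\Phi\Bigl(\frac{k-\nu}{\nu/\sqrt n}\Bigr)\Bigr|\to0.
\]
\end{theorem}

\begin{proof}
Put $s=\nu/\sqrt n$, which tends to infinity.
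By \eqref{eq:logu}, $u(\nu+ts)/u(\nu)\to e^{-t^2/2}$ locally uniformly in $t$.
By concavity of $\log u$, this ratio is $O(e^{-|t|/3})$ wherever it is defined.

Fix $t$ and let $k=\lfloor\nu+ts\rfloor$.
Since $\sum_{i\ge0}|d_i-e^{-1}|<\infty$, replacing each $d_i$ by $e^{-1}$ changes $P_{n,k}$ by $O(u(\nu))$.
Dominated convergence of Riemann sums then gives
\[
P_{n,k}\sim e^{-1}\sqrt{2\pi}\,s\,u(\nu)\,\Phi(t).
\]
In the same way, Dobi\'nski's formula $B_{n-2}=e^{-1}\sum_{j\ge1}u(j)$ gives $B_{n-2}\sim e^{-1}\sqrt{2\pi}\,s\,u(\nu)$.

In Theorem~\ref{thm:stirling} we have $m=\nu+O_t(s)$, so $a_m\to1$ and $n(\eta_m-\eta_{\lfloor\nu\rfloor})\to0$.
Hence $K_{n,k}/K_{n,\infty}\to\Phi(t)$.
The convergence is uniform because $K_{n,k}/K_{n,\infty}$ is nondecreasing in $k$ and lies in $[0,1]$, and $\Phi$ is continuous.
\end{proof}

\subsection{Failure of the fixed-$k$ formula}

The formula $K_{n,k}\sim D_{n,k}$ breaks down shortly before this window is reached, at the point where universal vertices first appear.
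For orientation, $k=\lfloor n/(\log\nu+c)\rfloor$ gives $\xi\to e^{-c}$.

\begin{theorem}\label{thm:transition}
Let $k=k(n)\ge2$ be such that $ke^{-n/k}\to\xi_0\in[0,\infty]$.
\begin{enumerate}
\item[(a)] The ratio $K_{n,k}/D_{n,k}$ tends to $e^{-\xi_0}/(1-\xi_0)$ if $\xi_0<1$, and to infinity otherwise.
In particular, $K_{n,k}\sim D_{n,k}$ if and only if $\xi_0=0$.
\item[(b)] For each fixed $i\ge1$, the probability that a uniformly random unlabeled $k$-tree with $n$ hedra has at least $i$ universal vertices tends to $\min(\xi_0,1)^i$.
\end{enumerate}
\end{theorem}

\begin{proof}
Along any subsequence with $k\le n/\log^2n$ we have $\xi_0=0$, and both claims follow from Lemmas~\ref{lem:smallk} and~\ref{lem:cone}.
So assume that $k>n/\log^2n$.
Then $n/k^2\to0$, and for fixed $i$ the ratio in \eqref{eq:ratio} is $(1+o(1))\xi^i$.

If $\xi_0<1$, the bound in \eqref{eq:ratio} permits dominated convergence, and
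\begin{equation}\label{eq:Plimit}
\frac{P_{n,k}}{u(k)}\to\sum_{i\ge0}d_i\xi_0^i=\frac{e^{-\xi_0}}{1-\xi_0}.
\end{equation}
If $\xi_0\ge1$, taking arbitrarily many terms shows that $P_{n,k}/u(k)\to\infty$.

By Theorem~\ref{thm:stirling} and \eqref{eq:Du},
\[
K_{n,k}/D_{n,k}\sim e^{n(\eta_m-\eta_k)}P_{n,k}/u(k).
\]
If $\xi_0<1$, then eventually $m=k$.
In every case $m\le k$, so $n(\eta_m-\eta_k)\ge-o(1)$ by Lemma~\ref{lem:basic}(c).
This proves (a).

By Lemma~\ref{lem:cone}, the probability in (b) is $K_{n,k-i}/K_{n,k}$.
Replacing $k$ by $k-i$ changes $m$ by at most $i$ and leaves $\xi_0$ unchanged.
So, by Theorem~\ref{thm:stirling}, the probability is asymptotic to $P_{n,k-i}/P_{n,k}$.
If $\xi_0<1$, then \eqref{eq:Plimit} makes this asymptotic to $u(k-i)/u(k)$, which tends to $\xi_0^i$.
If $\xi_0\ge1$, then
\[
0\le P_{n,k}-P_{n,k-1}=S(n-2,k)\le u(k)=o(P_{n,k}),
\]
and $i$ applications of this estimate give the limit $1$.
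\end{proof}

\appendix
\chapter{Enumerative data}

The table compares exact values from \cite{thesis,oeis} with the fixed-$k$ formula and with the sum in Theorem~\ref{thm:uniform}.
The last two columns were evaluated from numerical approximations to $\rho_j$ and $a_j$, and they play no part in the proofs.
The third row is a stable value.

\[
\begin{array}{rr|c|c|c}
n&k&K_{n,k}&D_{n,k}&\text{sum in \eqref{eq:uniform}}\\\hline
17&5&3.31\times10^{12}&3.35\times10^{12}&3.38\times10^{12}\\
17&10&1.59\times10^{13}&2.83\times10^{12}&1.60\times10^{13}\\
17&15&1.59\times10^{13}&3.2\times10^{9}&1.60\times10^{13}\\
30&10&3.67\times10^{30}&3.31\times10^{30}&3.70\times10^{30}
\end{array}
\]

\backmatter
\end{document}
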